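\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{example*}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Per}{\operatorname{Per}}
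\newcommand{\area}{\operatorname{area}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The Conley conjecture for Hamiltonian delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Hamiltonian delay equation with fading memory on the standard symplectic torus has infinitely many contractible periodic solutions. The same holds on surfaces of positive genus, and on every closed symplectically aspherical manifold for which the balls of any given radius are displaceable in some finite covering. The delays may be large, irrational or distributed, and no non-degeneracy is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article shows that Hamiltonian delay equations on tori, on surfaces of positive genus and on many other closed symplectic manifolds have infinitely many periodic solutions. Section~\ref{s:result} contains the precise statements (Theorems~\ref{t:main} and~\ref{t:zero}). Sections~\ref{s:tools}--\ref{s:lemmas} prepare the proofs, which are given in Section~\ref{s:proofs}. In Section~\ref{s:examples} we check the hypotheses for concrete equations and manifolds. We first describe the problem and explain why the known methods do not reach it.

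\subsection*{Periodic solutions in the presence of delay.}
Albers, Frauenfelder and Schlenk call a delay equation Hamiltonian if it is the critical point equation of an action functional with a delayed Hamiltonian term. Their basic example is the term $\int H_t(x(t))\,K_{t-\tau}(x(t-\tau))\,dt$, where $H$ and $K$ are Hamiltonians of period one on a symplectic manifold $(M,\omega)$. It leads to the equation
\begin{equation}\label{e:basic}
\dot x(t)\,=\,K_{t-\tau}\bigl(x(t-\tau)\bigr)\,X_{H_t}\bigl(x(t)\bigr)+H_{t+\tau}\bigl(x(t+\tau)\bigr)\,X_{K_t}\bigl(x(t)\bigr).
\end{equation}
As is typical of variational problems with delay, a retarded and an advanced argument appear together.

In~\cite{AFS1} they asked how far Arnold's conjecture extends to such equations, and they proved a compactness theorem with a non-local Floer theory in view. On closed symplectically aspherical manifolds they obtained the cup-length and Betti number bounds for a special class of equations~\cite{AFS2}, and the Betti number bound for non-degenerate equations such as~\eqref{e:basic}, see~\cite{AFS3}. Their wider aim, formulated in~\cite{AFS3}, is to carry the variational theory of periodic orbits over to systems with delay. The results just quoted give finite lower bounds for the number of solutions of one fixed period. We know of no earlier result that provides infinitely many periodic solutions of every equation~\eqref{e:basic}, even on the two-torus.

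\subsection*{The Conley conjecture.}
Without delay, the existence of infinitely many periodic orbits on tori was conjectured by Conley in~1984. Under non-degeneracy assumptions it was proved by Conley and Zehnder~\cite{CZ}, and for symplectically aspherical manifolds by Salamon and Zehnder~\cite{SZ}. The general case was settled by Franks and Handel~\cite{FH} for surfaces of positive genus, by Hingston~\cite{Hi} for tori, and by Ginzburg~\cite{Gi} for symplectically aspherical manifolds. For later developments see~\cite{GG,BSWX}.

In dimension $2n>2$ the proofs in~\cite{Hi,Gi} have two parts. The index of the $k$th iterate of an orbit differs by at most~$n$ from $k$ times its mean index. If there are only finitely many periodic orbits, this forces one of them to be a so-called symplectically degenerate maximum. A local study of the time-one map near this orbit then produces new orbits, with only slightly different action.

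Neither part is available for~\eqref{e:basic}. There is no time-one map on~$M$, and no monodromy matrix of size $2n$ from which the index estimate could be derived. Moreover, concatenating two loops changes the delayed action by an amount that is bounded but not small. This error swamps the small action differences on which local arguments rely.

\subsection*{Coverings and large action gaps.}
Our proof uses neither indices nor a non-local Floer equation. We approximate the problem of period~$k$ by classical Hamiltonian systems on the product of~$M$ with large tori, whose coordinates store the memory. Up to a bounded error, these models compose like the iterates of a single map.

If there are few periodic solutions, then the action spectrum of period~$k$ has gaps of size proportional to~$k$. We use one such gap to write the fundamental class, on a large finite covering of~$M$, as a sum of classes which are localized in displaceable balls. At much longer periods we then show that all long products of these classes have very low action, because displaceability gains more than the concatenation errors cost. This contradicts the fact that the fundamental class is the unit of Floer homology.

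Several ingredients have a history. The comparison of the spectral invariant of the fundamental class with its asymptotic mean is the strategy of Ginzburg and G\"urel~\cite{GG}. Perturbations that are constant near the fixed points were used by Howard~\cite{Ho} and by Buhovsky, Humili\`ere and Seyfaddini~\cite{BHS}. Collecting displaceable factors by conjugation is a device of Entov and Polterovich~\cite{EP1}. Action windows are compared by means of products as in Kislev and Shelukhin~\cite{KS}, and passing to a covering in order to displace a set is familiar from Hofer geometry, see~\cite{LP}.

\section{The multiplicity result}\label{s:result}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of positive dimension. We assume that it is \emph{symplectically aspherical}, by which we only mean that $[\omega]$ vanishes on $\pi_2(M)$. A contractible loop~$x$ then has a well-defined symplectic area, $\area(x)$, the integral of~$\omega$ over a filling disc. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$.

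Fix an embedding of~$M$ into the unit ball of some~$\R^d$ with $d$ even. We give $M$ and its coverings, which are always connected, the induced metric. For $p\in M$ and $\xi\in\R^d$ let $\Pi(p)\xi\in T_pM$ be the value at~$p$ of the Hamiltonian vector field of the function $\langle\xi,\cdot\rangle|_M$. For $k\in\N$ put
$$
E_k\,=\,L^2(\R/k\Z,\R^d),\qquad \|x\|^2=\int_0^k|x(t)|^2\,dt .
$$
For $x\in E_k$ and $y\in E_l$, the concatenation $x\natural y\in E_{k+l}$ equals $x$ on $[0,k)$ and $y(\cdot-k)$ on $[k,k+l)$.

\begin{defn}\label{d:delay}
A \emph{delay Hamiltonian} is a sequence $\cH$ of functions $\cH_k\colon E_k\to\R$ with the following properties.
\begin{itemize}
\item[\bf $(\cH1)$] Each $\cH_k$ is of class $C^1$, and its gradient is bounded on bounded sets.
\item[\bf $(\cH2)$] For $x\in E_k$ and $m\in\N$ we have $\cH_k(x(\cdot+1))=\cH_k(x)$ and $\cH_{mk}(x)=m\,\cH_k(x)$.
\item[\bf $(\cH3)$] There is a constant $C\geq0$, the \emph{defect}, such that for all $k,l\in\N$, $x\in E_k$ and $y\in E_l$,
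$$
\bigl|\cH_{k+l}(x\natural y)-\cH_k(x)-\cH_l(y)\bigr|\,\leq\,C .
$$
\end{itemize}
\end{defn}

Property $(\cH3)$ is what we mean by fading memory.

\begin{example*}
A classical Hamiltonian $H$ of period one, extended to $\R^d$ with compact support, gives the delay Hamiltonian $\cH_k(x)=\int_0^kH_t(x(t))\,dt$ of defect zero. Equation~\eqref{e:basic} comes from a delay Hamiltonian as well. So do its analogues with several delays and with distributed delays of finite mean, see \S\ref{ss:delay}.
\end{example*}

On the contractible loops in $W^{1,2}(\R/k\Z,M)$ consider the action functional
$$
\cA_k(x)\,=\,\cH_k(x)-\area(x).
$$
Its critical points are the solutions of the \emph{Hamiltonian delay equation}
\begin{equation}\label{e:dde}
\dot x(t)\,=\,\Pi\bigl(x(t)\bigr)\,\nabla\cH_k(x)(t).
\end{equation}
We write $\cP_k$ for the set of critical points of $\cA_k$, viewed as maps $\R\to M$, and $\cS_k$ for the set of critical values.

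For $x\in E_k$, the first identity in $(\cH2)$ shows that $\nabla\cH_{mk}(x)$ is $k$-periodic, and the second one then gives $\nabla\cH_{mk}(x)=\nabla\cH_k(x)$. Hence \eqref{e:dde} is one and the same equation for all periods. The \emph{minimal period} of a solution $x\in\bigcup_k\cP_k$ is the least~$k$ with $x\in\cP_k$. It is the least positive integer period of a lift of~$x$ to the universal covering, and so it divides every~$k$ with $x\in\cP_k$. Let $\Per(\cH)\subset\N$ be the set of all minimal periods.

A compact set is \emph{displaceable} if some Hamiltonian diffeomorphism maps it into its complement. The following name is borrowed from Gromov and Lawson~\cite{GL}.

\begin{defn}
The manifold $(M,\omega)$ is \emph{symplectically enlargeable} if for every $R>0$ it has a finite covering in which each closed metric ball of radius~$R$ is displaceable.
\end{defn}

Examples are tori with constant symplectic forms, closed surfaces of positive genus, compact quotients of Hermitian symmetric spaces of non-compact type, and the product of any of these with an arbitrary closed symplectically aspherical manifold, see \S\ref{ss:enl}.

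\begin{thm}\label{t:main}
Let $(M,\omega)$ be symplectically enlargeable and let $\cH$ be a delay Hamiltonian. Then \eqref{e:dde} has infinitely many contractible periodic solutions. More precisely, if $\cP_1$ is finite, then
$$
\sum_{b\in\Per(\cH)}\frac1b\,=\,\infty .
$$
\end{thm}

If the defect vanishes, enlargeability is not needed and the conclusion is stronger.

\begin{thm}\label{t:zero}
Let $\cH$ be a delay Hamiltonian of defect zero. If $\cP_1$ is finite, then $\cP_k\neq\cP_1$ for all large~$k$. In particular, every large prime is a minimal period.
\end{thm}

\begin{rem}
(i) Theorem~\ref{t:zero} contains the theorems of Hingston and Ginzburg, and its proof is short. It also gives a Conley theorem for Lagrangian correspondences, see Corollary~\ref{c:corr}.

(ii) Some condition on~$M$ is necessary, as an irrational rotation of~$S^2$ shows. Some limit on the memory is necessary too. For a contractible loop~$x$ in the standard torus let $\langle x\rangle\in T^{2n}$ be the projection of the mean value of a lift, and let $f$ be a Morse function on~$T^{2n}$. The functionals $kf(\langle x\rangle)$ on loops of period~$k$ satisfy the identities in~$(\cH2)$ and lead to the equation $\dot x(t)=X_f(\langle x\rangle)$. Its only contractible periodic solutions are the critical points of~$f$.

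(iii) We do not know whether Theorem~\ref{t:main} holds on all closed symplectically aspherical manifolds when the defect is positive. Delays that depend on the state do not in general satisfy~$(\cH1)$, and we do not treat them.
\end{rem}

\section{Tools from classical Floer homology}\label{s:tools}

This section lists the facts from Floer theory that we use. All of them concern ordinary Hamiltonians on a closed connected symplectically aspherical manifold~$X$.

We allow Hamiltonians $F\colon[0,T]\times X\to\R$, for any $T>0$, that are finite concatenations of smooth ones. Two of them are identified if their flows define the same element in the universal covering of the Hamiltonian group and if they have the same integral over time and~$X$. The classes form a group $\cG(X)$, in which $\varphi\psi$ is obtained by running first~$\varphi$ and then~$\psi$. A function~$f$ on~$X$, run for time one, defines an element~$\varphi_f$. Let $\|\varphi\|$ be the infimum of $\int\max|F_t|\,dt$ over the representatives of~$\varphi$. It is subadditive, and invariant under inversion and conjugation. The \emph{spectrum} $\Spec(\varphi)$ is the set of actions $\int F_t(x(t))\,dt-\area(x)$ of the contractible closed trajectories. It is compact and nowhere dense.

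For $-\infty\leq a<b\leq\infty$ let $\HF^{[a,b)}(\varphi)$ be the $\Z_2$-graded Floer homology with rational coefficients of the contractible orbits with action in $[a,b)$. For degenerate~$F$ it is defined as the direct limit over non-degenerate $F'>F$ decreasing to~$F$. We abbreviate $\HF^{<b}=\HF^{[-\infty,b)}$. The total homology $\HF^{<\infty}(\varphi)$ is identified with $H_*(X;\Q)$. We call an even class in $\HF^{<b}(\varphi)$ \emph{fundamental} if its image in the total homology is~$[X]$. The \emph{spectral invariant} $c(\varphi)$ is the infimum of those~$b$ for which such a class exists.

\begin{itemize}
\item[\bf (F1)] \emph{Windows.} For $a\leq a'$ and $b\leq b'$ there are natural maps $\HF^{[a,b)}\to\HF^{[a',b')}$. For $a<b<b'$ the groups $\HF^{[a,b)}$, $\HF^{[a,b')}$, $\HF^{[b,b')}$ form an exact triangle. If $[a,b]$ misses $\Spec(\varphi)$, then $\HF^{[a,b)}(\varphi)=0$. The exact triangles, and all the maps below, commute with the natural maps.

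\medskip
\item[\bf (F2)] \emph{The spectral invariant.} We have
$$
c(\varphi)\in\Spec(\varphi),\qquad c(\varphi\psi)\leq c(\varphi)+c(\psi),\qquad c(\psi^{-1}\varphi\psi)=c(\varphi).
$$
If $F,F'$ represent $\varphi,\varphi'$ on the same interval, then $c(\varphi)-c(\varphi')\leq\int\max(F_t-F_t')\,dt$. If the support of a function~$G$ is displaceable, then $\sup_{n\in\N}c(\varphi_{nG})<\infty$.

\medskip
\item[\bf (F3)] \emph{Products.} For $b,b'<\infty$ there is an associative pair-of-pants product
$$
\HF^{[a,b)}(\varphi)\otimes\HF^{[a',b')}(\psi)\,\to\,\HF^{[\max\{a+b',\,a'+b\},\,b+b')}(\varphi\psi).
$$
Products of fundamental classes are fundamental. For $s>0$, multiplication on either side by $[X]\in\HF^{<s}(\id)=H_*(X;\Q)$ is the natural map $\HF^{[a,b)}\to\HF^{[a+s,b+s)}$. The time-one map of~$\psi$ induces an isomorphism $x\mapsto x^\psi$ from $\HF^{[a,b)}(\varphi)$ to $\HF^{[a,b)}(\psi^{-1}\varphi\psi)$, which preserves fundamental classes. If $y$ is a class for~$\psi$ and one of $x,y$ is even, then
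\begin{equation}\label{e:twist}
x\,y\,=\,y\,x^\psi .
\end{equation}

\item[\bf (F4)] \emph{Continuation.} For a function $f\geq0$ there is the monotone continuation map
$$
\sigma_f\colon\HF^{[a,b)}(\varphi_f\varphi)\to\HF^{[a,b)}(\varphi).
$$
It preserves fundamental classes and satisfies $\sigma_f(xy)=\sigma_f(x)\,y$ and $\sigma_{(s+s')f}=\sigma_{sf}\circ\sigma_{s'f}$ for $s,s'\geq0$. It is an isomorphism if $a,b\notin\Spec(\varphi_{sf}\varphi)$ for all $s\in[0,1]$.

\medskip
\item[\bf (F5)] \emph{Small functions.} If $g$ is sufficiently $C^2$-small, then
$$
\HF^{[a,b)}(\varphi_g)=H_*\bigl(\{g<b\},\{g<a\};\Q\bigr),
$$
and so $c(\varphi_g)=\max g$. If $f\geq0$ is also small and Poisson commutes with~$g$, then $\sigma_f\colon\HF^{[a,b)}(\varphi_{f+g})\to\HF^{[a,b)}(\varphi_g)$ is induced by inclusion.

\medskip
\item[\bf (F6)] \emph{Stabilization and coverings.} Let $Y$ be another closed connected symplectically aspherical manifold. Pulling Hamiltonians back from $X$ to $X\times Y$ tensors the groups $\HF^{[a,b)}$ and the maps $\sigma_f$ with $H_*(Y;\Q)$. Neither this operation nor lifting to a finite covering of~$X$ changes $\Spec$ or~$c$.
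\end{itemize}

For (F1), (F4) and (F5) see \cite{SZ}, \cite[\S4]{BPS} and \cite[\S3]{Gi}. For (F2) see \cite{Sch,FGS,EP1}. For the filtered product see \cite{Sch,AS}, \cite[Chapter~12]{MS} and \cite[\S2]{GG}. Formula~\eqref{e:twist} combines the symmetry $xy=(yx)^\psi=y^\psi x^\psi$, which exchanges the legs of the pair of pants, with the fact that $\psi$ acts trivially on its own Floer homology, see \cite{Se,PS}. The first part of (F6) is the K\"unneth formula, cf.~\cite{EP2}. For a finite covering $X'\to X$ one lifts regular Floer data. Contractible orbits and the cylinders between them lift, so projection and transfer are filtered chain maps. They send $[X']$ and $[X]$ to non-zero multiples of each other, whence the two spectral invariants agree over~$\Q$.

\section{Classical models for a delay equation}\label{s:models}

We shall construct symplectic tori~$B_\nu$ and, for $k\leq\nu$, elements $\Phi_k^\nu\in\cG(M\times B_\nu^k)$. If $I\subset\{1,\dots,l\}$ consists of $k$ consecutive integers, then $\Phi_I^\nu\in\cG(M\times B_\nu^l)$ denotes $\Phi_k^\nu$ acting on~$M$ and on the factors indexed by~$I$. We keep these symbols when $M$ is replaced by a finite covering~$M'$, and we view functions on~$M'$ as functions on $M'\times B_\nu^l$. By (F6), this affects neither spectra nor spectral invariants.

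\begin{prop}\label{p:models}
For every delay Hamiltonian $\cH$ of defect~$C$ there are tori $B_\nu$ and elements $\Phi_k^\nu$ with the following properties.
\begin{itemize}
\item[\bf (M1)] If the interval $J$ directly follows the interval~$I$, then
$$
\Phi^\nu_{I\cup J}=\Phi^\nu_I\,\Phi^\nu_J\,\Psi^\nu_{I,J}\qquad\text{with}\qquad\|\Psi^\nu_{I,J}\|\leq C+3/\nu .
$$
\item[\bf (M2)] For each $k$ the sequence $c(\Phi_k^\nu)$ is bounded. Given $A,\eps>0$, for large~$\nu$ every point of $\Spec(\Phi_k^\nu)\cap[-A,\infty)$ has distance less than~$\eps$ from~$\cS_k$.

\medskip
\item[\bf (M3)] For each $k$ and each open neighbourhood $U\subset M$ of $\{x(0):x\in\cP_k\}$ there is $\eta>0$ such that for every $A>0$ the following holds for large~$\nu$. Let $M'$ be any finite covering, let $U'$ be the preimage of~$U$, and let $f\colon M'\to[-A,A]$ be smooth with $|df|\leq\eta$ and $df|_{U'}=0$. Then
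$$
\Spec(\varphi_f\Phi_k^\nu)\cap[-A,\infty)\,\subset\,f(U')+\Spec(\Phi_k^\nu).
$$
\end{itemize}
\end{prop}

It will be important that $\eta$ does not depend on the covering. The idea of the construction is to replace $\cH_k(x)$ by $\cH_k(y)-\frac\nu2\|x-y\|^2$, where $y$ is a step function, and to make $y$ a slow Hamiltonian variable.

\begin{proof}
\emph{Step 1: Construction.} Let $V\subset E_1$ be the space of functions that are constant on each interval $[i/\nu^2,(i+1)/\nu^2)$, and let $V(\rho)$ be its closed ball of radius~$\rho$. We identify $E_k$ with $E_1^k$ and denote by $P$ the orthogonal projection onto~$V^k$. Then $P\to\id$ strongly as $\nu\to\infty$, and
\begin{equation}\label{e:poincare}
\|x-Px\|\,\leq\,\nu^{-2}\,\|\dot x\|\qquad\text{for }x\in W^{1,2}([0,k],\R^d).
\end{equation}
Let $B=B_\nu$ be the quotient of~$V$ by a lattice so large that $V(5)$ embeds into~$B$. Since $d$ is even, $V$ has an orthogonal complex structure~$J_0$. We give $B$ the symplectic form $\lambda\,\omega_0$, where $\omega_0=\langle J_0\,\cdot,\cdot\rangle$ and $\lambda>0$ is chosen in Step~2. Gradients on~$B$ always refer to the $L^2$-metric.

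Choose a smooth map $r\colon B\to V$ that is the identity on~$V(4)$. Choose a smooth function $w\colon B\to[0,1]$ that vanishes on~$V(2)$, equals~$1$ outside~$V(3)$, and is a non-decreasing function of $\|y\|$ on~$V(4)$. For $y\in B^k$ put $w_k(y)=\sum_jw(y_j)$. Let $\theta_k\colon B^k\to\R$ be a smooth function which, together with its gradient, is within $1/\nu$ of $y\mapsto\cH_k(r(y_1),\dots,r(y_k))$. With a constant $\Lambda>0$, also chosen in Step~2, define a Hamiltonian on $M\times B^k$ by
$$
F_t(p,y)\,=\,
\begin{cases}
-\frac\nu2\,\bigl|p-r(y_j)(t)\bigr|^2-\Lambda\,w(y_j), & t\in[j-1,j),\quad 1\leq j\leq k,\\[0.3em]
\theta_k(y), & t\in[k,k+1].
\end{cases}
$$
Let $\Phi_k^\nu$ be its class. Thus $\Phi_k^\nu=Q_1\cdots Q_k\,\varphi_{\theta_k}$, where $Q_j$ involves only~$M$ and the $j$th torus.

Write $\theta_I$ for $\theta_{\#I}$ as a function of the variables indexed by~$I$. In the situation of (M1), the element $\varphi_{\theta_I}$ commutes with $Q_j$ for $j\in J$ and with $\varphi_{\theta_J}$. The identity in (M1) therefore holds with $\Psi^\nu_{I,J}=\varphi_{\theta_I+\theta_J}^{-1}\,\varphi_{\theta_{I\cup J}}$. By $(\cH3)$,
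$$
\|\Psi^\nu_{I,J}\|\,\leq\,\max|\theta_{I\cup J}-\theta_I-\theta_J|\,\leq\,C+3/\nu .
$$

\emph{Step 2: The choice of $\Lambda$ and $\lambda$.} An \emph{almost closed trajectory} consists of a trajectory $(x,y)\colon[0,k+1]\to M\times B^k$ of~$F$ for which $y$ is a contractible loop, and of a path~$\gamma$ of length at most~$1$ that closes~$x$ to a contractible loop~$x\gamma$. We call the length of~$\gamma$ the \emph{gap}, and define the action as
$$
\int_0^{k+1}F_t(x(t),y(t))\,dt-\area(x\gamma)-\area(y).
$$
Note that $x$ is constant on $[k,k+1]$.

Fix $\nu$ and consider all $k\leq\nu$ at once. Let $F^0$ be obtained from~$F$ by omitting the terms $\Lambda w(y_j)$. The speed of~$x$ is bounded independently of $\Lambda$ and~$\lambda$. Contractible loops of bounded length have bounded area, by the Arzel\`a--Ascoli theorem and asphericity. Hence there is a number $A_\nu$, independent of $\Lambda$ and~$\lambda$, such that
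$$
\int\max|F^0_t|\,dt+|\area(x\gamma)|\,\leq\,A_\nu
$$
for all almost closed trajectories. Put $\Lambda=2A_\nu+\nu+2$.

We have $\dot y=\lambda^{-1}J_0\nabla_yF_t$. As $\lambda\to\infty$, both the length of~$y$ and its area with respect to $\lambda\omega_0$ are therefore $O(1/\lambda)$. We choose $\lambda$ so large that the following three conditions hold.
\begin{itemize}
\item[(a)] Every almost closed trajectory satisfies $|\area(y)|\leq1/\nu$.
\item[(b)] Along every trajectory, replacing $y(t)$ by $y(0)$ changes $F_t$ and its gradient by at most $1/(\nu(\nu+1))$.
\item[(c)] $c(\varphi_{-\Lambda w_k})=0$.
\end{itemize}
For (c), note that by (F6) and scaling this invariant is $\lambda$ times the invariant of $-\Lambda w_k/\lambda$ on $(B^k,\omega_0)$. The latter vanishes for large~$\lambda$ by (F5).

Since $F-F^0$ represents $\varphi_{-\Lambda w_k}$, condition (c) and (F2) give $c(\Phi_k^\nu)\geq-A_\nu$. Call an almost closed trajectory \emph{inner} if $y_j(0)\in V(3)$ for all~$j$. If it is not inner, then $w_k(y(0))\geq1$, and by (a) and~(b) its action is at most $A_\nu-\Lambda+2=-A_\nu-\nu$. Hence
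\begin{equation}\label{e:inner}
\text{an almost closed trajectory of action $>-\nu$, or of action $c(\Phi_k^\nu)$, is inner.}
\end{equation}

\emph{Step 3: Passage to the limit.}

\begin{claim}\label{cl:limit}
Fix $k$. Suppose that for a sequence $\nu\to\infty$ we are given inner almost closed trajectories $(x_\nu,y_\nu,\gamma_\nu)$ whose gaps tend to zero. Then along a subsequence $x_\nu|_{[0,k]}$ converges uniformly to some $x_\infty\in\cP_k$, and the actions converge to $\cA_k(x_\infty)$.
\end{claim}

To prove the claim, abbreviate $x=x_\nu|_{[0,k]}\in E_k$ and $y=y_\nu(0)\in V^k\subset E_k$. Error terms are measured in~$E_k$, with constants independent of~$\nu$. The loop $y_\nu$ lifts to a loop in~$V^k$, so the integral of $\nabla_yF_t$ along the trajectory vanishes. By~(b) this means that
\begin{equation}\label{e:yeq}
\nu\,(Px-y)-\Lambda\nabla w_k(y)+P\,\nabla\cH_k(y)\,=\,O(1/\nu).
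\end{equation}
The term $\nabla\cH_k(y)$ is bounded by $(\cH1)$. Take the inner product of the $j$th component of~\eqref{e:yeq} with~$y_j$. Since $\langle\nabla w(y_j),y_j\rangle\geq0$ and $M$ lies in the unit ball, we obtain $\|y_j\|\leq1+O(1/\nu)$. For large~$\nu$ the function $w_k$ thus vanishes near~$y$. With $\xi=\nu(y-x)$, equation~\eqref{e:yeq} and the $M$-component of Hamilton's equation now read
$$
\xi\,=\,P\,\nabla\cH_k(y)-\nu\,(x-Px)+O(1/\nu),\qquad\dot x\,=\,\Pi(x)\,\xi+O(1/\nu).
$$
Together with~\eqref{e:poincare} they give $\|\dot x\|\leq\mathrm{const}\cdot(1+\|\dot x\|/\nu)$. Hence $\dot x$ and $\xi$ are bounded, $\nu(x-Px)\to0$, and $\|y-x\|=O(1/\nu)$.

Along a subsequence, $x$ converges uniformly to a path~$x_\infty$. Then $y\to x_\infty$ and $\xi\to\nabla\cH_k(x_\infty)$ in~$E_k$. So $x\to x_\infty$ in $W^{1,2}$, and $x_\infty$ solves~\eqref{e:dde}. Since the gaps tend to zero, $x_\infty$ is a contractible loop and $\area(x\gamma_\nu)\to\area(x_\infty)$. By (a) and~(b) the action equals
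$$
\cH_k(y)-\tfrac\nu2\,\|x-y\|^2-\area(x\gamma_\nu)+O(1/\nu),
$$
which converges to $\cA_k(x_\infty)$. This proves the claim.

\medskip
\emph{Step 4: Conclusion.} Contractible closed trajectories are almost closed with gap zero. By~\eqref{e:inner} and the claim, every subsequence of $c(\Phi_k^\nu)$ has a further subsequence converging to a point of~$\cS_k$. The same holds for every sequence of points of $\Spec(\Phi_k^\nu)\cap[-A,\infty)$ with $\nu\to\infty$. This implies (M2).

The claim also gives $\eta_0\in(0,1]$ and $\nu_0$ such that for $\nu\geq\nu_0$ every inner almost closed trajectory with gap at most~$\eta_0$ satisfies $x(0)\in U$. Choose $\eta$ such that $|df|\leq\eta$ implies $|X_f|\leq\eta_0$. This is a pointwise condition, so it does not depend on the covering.

Let $f$ be as in (M3). A contractible closed trajectory of $\varphi_f\Phi_k^\nu$ is a flow line of~$X_f$ followed by a trajectory of~$F$. It projects to an almost closed trajectory with gap at most~$\eta_0$, and the two actions differ by the value of~$f$ on the flow line. Suppose that the action of the closed trajectory is at least~$-A$ and that $\nu>\max\{\nu_0,2A\}$. Then the projection is inner by~\eqref{e:inner}. So the flow line ends in~$U'$, where $X_f=0$, and it is therefore constant. This proves (M3).
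\end{proof}

By (M2) and a diagonal argument we may restrict $\nu$ to a subsequence along which
$$
c_k\,:=\,\lim_{\nu\to\infty}c(\Phi_k^\nu)
$$
exists for all~$k$. We do so from now on. By (M1), (F2) and (M2),
\begin{equation}\label{e:subadd}
c_{k+l}\leq c_k+c_l+C\qquad\text{and}\qquad c_k\in\overline{\cS_k}.
\end{equation}

\begin{cor}\label{c:mean}
Suppose that $\cP_1$ is finite and that $\cK=\{k\in\N:\cP_k=\cP_1\}$ is infinite. Then $c_k/k$ converges to a number $\bar c\in\cS_1$, and $c_k=k\bar c$ for all large $k\in\cK$.
\end{cor}

\begin{proof}
The sequence $c_k+C$ is subadditive, so $c_k/k$ has a limit in $[-\infty,\infty)$. For $k\in\cK$ we have $\cS_k=k\cS_1$ by $(\cH2)$. Hence $c_k/k$ lies in the finite set~$\cS_1$ for these~$k$.
\end{proof}

\begin{cor}\label{c:plateau}
Let $k$, $U$, $\eta$, $M'$, $U'$ be as in {\rm(M3)}. Suppose that $f\colon M'\to\R$ satisfies $|df|\leq\eta$ and equals a constant $\delta\in\R$ on~$U'$. Then $c(\varphi_f\Phi_k^\nu)=c(\Phi_k^\nu)+\delta$ for large~$\nu$.
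\end{cor}

\begin{proof}
For $s\in[0,1]$ the numbers $c(\varphi_{sf}\Phi_k^\nu)$ are bounded uniformly in~$\nu$, by (M2) and (F2). For large~$\nu$, the continuous function $s\mapsto c(\varphi_{sf}\Phi_k^\nu)-s\delta$ thus takes values in $\Spec(\Phi_k^\nu)$, by (M3). This set is nowhere dense, so the function is constant.
\end{proof}

\section{Four lemmas}\label{s:lemmas}

The lemmas of this section are only needed for Theorem~\ref{t:main}. The first two concern the following way of localizing the fundamental class.

\begin{defn}
Let $(f_z)$ be a finite family of non-negative smooth functions on~$X$. An element $\varphi\in\cG(X)$ \emph{splits along $(f_z)$ in $[a,b)$} if there is a fundamental class in $\HF^{<b}(\varphi)$ whose image in $\HF^{[a,b)}(\varphi)$ has the form
$$
\sum_z\sigma_{f_z}(e_z)\qquad\text{with}\qquad e_z\in\HF^{[a,b)}(\varphi_{f_z}\varphi).
$$
\end{defn}

One should think of the $z$th summand as living where $f_z$ is small. By (F1) and (F6), a splitting persists when $a$ and $b$ are increased and when $X$ is replaced by $X\times Y$.

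\begin{lemma}\label{l:move}
Suppose that $\varphi$ splits along $(f_z)$ in $[a,b)$, and that $0\leq f_z\leq N$ for all~$z$.
\begin{itemize}
\item[(i)] If $c(\psi)<s$, then $\varphi\psi$ splits along $(f_z)$ in $[a+s,b+s)$.
\item[(ii)] Let $a'<a$ and $a+N+1<b$. If $\Spec(\varphi)$ misses $[a',a+N+1]$, then $\varphi$ splits along $(f_z)$ in $[a'+N+1,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Multiply on the right by a fundamental class in $\HF^{<s}(\psi)$, and use (F3) and (F4).

(ii) Put $s=N+1$. By (F2) there are fundamental classes $v\in\HF^{<N+1/2}(\varphi_{f_z})$ and $v'\in\HF^{<1/2}(\varphi_{-f_z})$. The natural map
$$
\HF^{[a',a)}(\varphi_{f_z}\varphi)\,\to\,\HF^{[a'+s,a+s)}(\varphi_{f_z}\varphi)
$$
is left multiplication by $vv'=[X]$. It therefore factors through $\HF^{[a'+1/2,a+1/2)}(\varphi)=0$. Now compare the exact triangles of the triples $(a',a,b)$ and $(a'+s,a+s,b)$. The image of~$e_z$ in $\HF^{[a+s,b)}(\varphi_{f_z}\varphi)$ has zero boundary, and so it lifts to a class $e_z'\in\HF^{[a'+s,b)}(\varphi_{f_z}\varphi)$. The given fundamental class and $\sum_z\sigma_{f_z}(e'_z)$ have the same image in $\HF^{[a+s,b)}(\varphi)$. Since $\HF^{[a'+s,a+s)}(\varphi)=0$, they already agree in $\HF^{[a'+s,b)}(\varphi)$.
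\end{proof}

The next lemma is the only place where enlargeability enters.

\begin{lemma}\label{l:split}
Let $M$ be symplectically enlargeable and let $N\geq1$. Suppose that $\cP_k$ is finite, that $c_k=0$, and that $\cS_k\cap[-4N,4N]=\{0\}$. Then there are a finite covering~$M'$ and a non-empty finite family of smooth functions $f_z\colon M'\to[0,N]$ such that
\begin{itemize}
\item[(i)] the support of each function $N-f_z$ is displaceable in~$M'$;
\item[(ii)] for large $\nu$, the element $\Phi_k^\nu\in\cG(M'\times B_\nu^k)$ splits along $(f_z)$ in $[-2N,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: The covering and the functions.} Let $Z=\{x(0):x\in\cP_k\}$. Choose small, pairwise disjoint, embedded closed balls~$D_z$ around the points $z\in Z$. Let $U$ be the union of the concentric open balls of half the radius, and let $\eta$ be given by (M3).

Choose a smooth map $q\colon M\to M$ that collapses each $D_z$ to~$z$, preserves slightly larger disjoint balls of diameter less than~$1$, and is the identity outside these balls. Put $L=\max\|dq\|$. For $R$ large enough there is a smooth function $\beta\colon\R\to[0,N]$ with
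$$
\beta=0\text{ on }(-\infty,1],\qquad\beta=N\text{ on }[R-2,\infty),\qquad|\beta'|\leq\eta/(2L).
$$
Let $M'$ be a finite covering in which all closed balls of radius~$R$ are displaceable. Denote by $Z'$ and $U'$ the preimages of $Z$ and~$U$. For $z\in Z'$ let $D_z$ be the lifted ball around~$z$, and let $q'$ be the lift of~$q$ that collapses each $D_z$ to~$z$.

Choose smooth functions $\varrho_z$ on~$M'$ with $|\varrho_z-\operatorname{dist}(z,\cdot)|\leq1$ and $|d\varrho_z|\leq2$, and put
$$
f_z\,=\,\beta\circ\varrho_z\circ q',\qquad z\in Z'.
$$
Then $|df_z|\leq\eta$. The function $f_z$ is constant on every ball $D_{z'}$ and vanishes on~$D_z$. It equals~$N$ at distance at least~$R$ from~$z$, which proves~(i).

\medskip
\emph{Step 2: A splitting in a small window.} Let $g\colon M'\to[-1,0]$ be a smooth function that vanishes on~$U'$ and equals $-1$ outside the interiors of the balls~$D_z$. It Poisson commutes with all~$f_z$. Fix $\delta\in(0,1]$ so small that $\delta|dg|\leq\eta$ and that (F5) applies on~$M'$ to $\delta g$ and to all $\delta f_z$. Then fix $\eps>0$ such that $4\eps$ is smaller than~$\delta$ and than every non-zero number $\delta f_z(z')$ with $z,z'\in Z'$.

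The image of $[M']$ in
$$
\HF^{[-3\eps,\eps)}(\varphi_{\delta g})\,=\,H_*\bigl(M',\{\delta g<-3\eps\};\Q\bigr)
$$
is $\sum_z[D_z]$. Since $f_z$ vanishes on~$D_z$, the ball $D_z$ is also a relative cycle of the pair
$$
\bigl(\{\delta f_z+\delta g<\eps\},\ \{\delta f_z+\delta g<-3\eps\}\bigr).
$$
By (F5), the element $\varphi_{\delta g}$ thus splits along $(\delta f_z)$ in $[-3\eps,\eps)$. This holds on~$M'$, and hence on $M'\times B_\nu^k$ for all~$\nu$.

Abbreviate $\Phi=\Phi_k^\nu$ and let $\nu$ be large. Corollary~\ref{c:plateau} gives $c(\varphi_{-\delta g}\Phi)=c(\Phi)<\eps$. By Lemma~\ref{l:move}\,(i), the element $\Phi=\varphi_{\delta g}\,(\varphi_{-\delta g}\Phi)$ splits along $(\delta f_z)$ in $[-2\eps,2\eps)$.

\medskip
\emph{Step 3: Enlarging the functions and the window.} Let $s\in\{0\}\cup[\delta,1]$. By (M3) and (M2), if $\nu$ is large, independently of~$s$, then every point of $\Spec(\varphi_{sf_z}\Phi)\cap[-2N,\infty)$ has distance less than~$\eps$ from the set $sf_z(Z')+\cS_k$. This set meets $[-3N,4\eps]$ only in~$0$. Hence $\Spec(\varphi_{sf_z}\Phi)$ misses $[-2N,-2\eps]\cup\{2\eps\}$. Consider the commutative diagram
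$$
\begin{CD}
\HF^{[-2N,2\eps)}(\varphi_{f_z}\Phi)@>>>\HF^{[-2\eps,2\eps)}(\varphi_{\delta f_z}\Phi)\\
@V{\sigma_{f_z}}VV @VV{\sigma_{\delta f_z}}V\\
\HF^{[-2N,2\eps)}(\Phi)@>>>\HF^{[-2\eps,2\eps)}(\Phi).
\end{CD}
$$
The lower arrow is the natural map, and the upper arrow is $\sigma_{(1-\delta)f_z}$ followed by the natural map. Both are isomorphisms by (F1) and (F4). The splitting of Step~2 therefore lifts to a splitting along $(f_z)$ in $[-2N,2\eps)$. Since $2\eps<1$, assertion (ii) follows.
\end{proof}

We shall multiply classes in windows whose length tends to infinity, and the following notation keeps track of this. Let $X_i$, $i\in\N$, be closed connected symplectically aspherical manifolds. For a sequence $\varphi=(\varphi_i)$ with $\varphi_i\in\cG(X_i)$ and for $b\in\R$ put
$$
W^b(\varphi)\,=\,\prod_i\HF^{[b-i,b)}(\varphi_i)\Big/\bigoplus_i\HF^{[b-i,b)}(\varphi_i),\qquad W(\varphi)\,=\,\varinjlim_{b\to\infty}W^b(\varphi).
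$$
The \emph{level} $\ell(x)\in[-\infty,\infty)$ of $x\in W(\varphi)$ is the infimum of those~$b$ for which $x$ comes from $W^b(\varphi)$. An element of $W(\varphi)$ is \emph{fundamental} if for some~$b$ it is represented, for large~$i$, by fundamental classes in $\HF^{<b}(\varphi_i)$. A sequence $\alpha$ is \emph{bounded} if $\sup_i\|\alpha_i\|<\infty$. The bounded sequences form a normal subgroup of $\prod_i\cG(X_i)$.

\begin{lemma}\label{l:W}
The spaces $W(\varphi)$ have the following properties.
\begin{itemize}
\item[(i)] There is an associative product $W(\varphi)\otimes W(\psi)\to W(\varphi\psi)$, which preserves fundamental elements. We have $\ell(xy)\leq\ell(x)+\ell(y)$ and $\ell(x+x')\leq\max\{\ell(x),\ell(x')\}$.
\item[(ii)] If $u\in W(\varphi)$ is fundamental, then $\ell(u)\geq\limsup_ic(\varphi_i)$.
\item[(iii)] If $\alpha$ is bounded, then $W(\alpha)$ has exactly one fundamental element~$\one_\alpha$, and $\ell(\one_\alpha)=\limsup_ic(\alpha_i)$. The element $\one_{\id}$ is a unit. For bounded $\alpha,\alpha'$ and $x\in W(\varphi)$,
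$$
\one_\alpha\one_{\alpha'}=\one_{\alpha\alpha'},\qquad\one_\alpha\,x=x\,\one_{\varphi^{-1}\alpha\varphi},\qquad\ell(\one_\alpha\,x)=\ell(x\,\one_\alpha).
$$
\item[(iv)] If $\Spec(\varphi_i)\cap[-2i,2i]\subset(-1,1)$ for all~$i$, then $\ell(x)\leq1$ for all $x\in W(\varphi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (F3), the product takes the windows $[b-i,b)$ and $[b'-i,b')$ to the window $[b+b'-i,b+b')$. All assertions follow from this.

(ii) Let $u$ be represented by fundamental classes~$u_i$, and let $\ell(u)<b$. Then for some $b'\geq b$ and all large~$i$, the image of $u_i$ in $\HF^{[b'-i,b')}(\varphi_i)$ comes from $\HF^{[b-i,b)}(\varphi_i)$. For $i\geq b'-b$ we can map further to $\HF^{[b,\infty)}(\varphi_i)$, where all classes coming from $\HF^{[b-i,b)}(\varphi_i)$ vanish. So $[X_i]$ vanishes there, and exactness gives $c(\varphi_i)\leq b$.

(iii) By (F3), the space $W(\id)$ has exactly one fundamental element, and this element is a unit. Since $c(\alpha_i^{\pm1})\leq\|\alpha_i\|$, both $W(\alpha)$ and $W(\alpha^{-1})$ contain fundamental elements. By~(i), any fundamental element of the first space and any of the second are inverse to each other. Inverses are unique, so $\one_\alpha$ is unique. The first identity follows. So does the formula for $\ell(\one_\alpha)$, in view of~(ii).

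Formula~\eqref{e:twist} gives $\one_\alpha x=x\,(\one_\alpha)^\varphi=x\,\one_{\varphi^{-1}\alpha\varphi}$. It also gives $(\one_\alpha x)\,\one_\alpha=\one_\alpha\,(\one_\alpha x)^\alpha$, that is, $x\,\one_\alpha=(\one_\alpha x)^\alpha$. The map $y\mapsto y^\alpha$ preserves levels, which proves the last identity.

(iv) Let $b>1$ and $i>b+1$. Then $\Spec(\varphi_i)$ misses $[1,b]$ and $[1-i,b-i]$. By (F1), the map $W^1(\varphi)\to W^b(\varphi)$ is an isomorphism.
\end{proof}

The last lemma is an elementary sieve.

\begin{lemma}\label{l:sieve}
Let $\cM\subset\{2,3,\dots\}$ satisfy $\sum_{b\in\cM}1/b<\infty$, and call an integer \emph{free} if no element of~$\cM$ divides it. Suppose that we are given finitely many pairs $(j,a)$, where $j\in\N$ and $a$ is a non-zero free integer. Then there are arbitrarily large $T\in\N$ such that all the numbers $jT+a$ are free.
\end{lemma}

\begin{proof}
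Given $b_0$, let $Q$ be the product of the elements $b\leq b_0$ of~$\cM$. We try $T=Qs$ with $1\leq s\leq S$. Fix a pair $(j,a)$. No $b\leq b_0$ in~$\cM$ divides $jQs+a$. If some $b>b_0$ in~$\cM$ does, then $\gcd(b,jQ)$ divides~$a$, and $s$ lies in a single residue class modulo $b/\gcd(b,jQ)\geq b/|a|$. This excludes at most $|a|S/b+1$ values of~$s$.

Apart from at most one value of~$s$ with $jQs+a=0$, only the elements $b\leq jQS+|a|$ matter. Their number is $o(S)$, because $\cM$ has density zero. The pair $(j,a)$ thus excludes at most
$$
|a|\,S\sum_{b\in\cM,\ b>b_0}\frac1b\ +\ o(S)
$$
values of~$s$. If first $b_0$ and then $S$ is large, all pairs together exclude fewer than $S/2$ values.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:zero}}\label{s:proofs}

We begin with defect zero, where the mechanism is easiest to see.

\begin{proof}[Proof of Theorem~\ref{t:zero}]
Suppose that the set $\cK$ in Corollary~\ref{c:mean} is infinite, and pick $k\in\cK$ with $c_k=k\bar c$. The finite set $\{x(0):x\in\cP_k\}$ has a displaceable compact neighbourhood. Hence there is a function~$G$ on~$M$ with displaceable support that equals a constant $\delta>0$ on an open neighbourhood~$U$ of this set. After scaling~$G$ we have $|dG|\leq\eta$, with $\eta$ from (M3). By (F2), $\kappa:=\sup_mc(\varphi_{mG})$ is finite.

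Divide $\{1,\dots,mk\}$ into consecutive intervals $I_1,\dots,I_m$ of length~$k$, and put $\chi_j=\varphi_{-G}\Phi^\nu_{I_j}$. By Corollary~\ref{c:plateau} we have $c(\chi_j)=c(\Phi_k^\nu)-\delta$ for large~$\nu$. Since $C=0$, property (M1) gives
$$
\Phi^\nu_{mk}\,=\,\varphi_G\chi_1\,\varphi_G\chi_2\cdots\varphi_G\chi_m\,\Psi\qquad\text{with}\qquad\|\Psi\|\leq3m/\nu .
$$
The right hand side is the product of $\varphi_{mG}$, of conjugates of $\chi_1,\dots,\chi_m$, and of~$\Psi$. Using (F2) and letting $\nu\to\infty$ we find
$$
c_{mk}\,\leq\,\kappa+m\,(c_k-\delta).
$$
Dividing by~$m$ and letting $m\to\infty$ we obtain $k\bar c\leq c_k-\delta$, a contradiction.
\end{proof}

For $C>0$ each factor in this argument gains~$\delta$ and loses~$C$. Lemma~\ref{l:split} allows us to replace the small gain~$\delta$ by a large gain~$N$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\cP_1$ is infinite there is nothing to prove. So assume that $\cP_1$ is finite, and suppose for a contradiction that $\sum_{b\in\Per(\cH)}1/b<\infty$. We use Lemma~\ref{l:sieve} with $\cM=\Per(\cH)\setminus\{1\}$. A positive integer~$k$ is then free if and only if $\cP_k=\cP_1$, and there are infinitely many such~$k$.

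Let $\bar c$ be given by Corollary~\ref{c:mean}. Subtracting $k\bar c$ from $\cH_k$ and from~$\theta_k$ changes neither the equation nor the properties of $\cH$ and of its models. We may therefore assume that $\bar c=0$. For free~$k$ we have $\cS_k=k\cS_1$, where $\cS_1$ is finite and contains~$0$. Hence for every $A>0$,
\begin{equation}\label{e:gap}
c_k=0\quad\text{and}\quad\cS_k\cap[-A,A]=\{0\}\qquad\text{for all sufficiently large free }k .
\end{equation}

\emph{Step 1: Constants and the covering.} Put
$$
C_1=|c_1|+2C+2,\qquad N=10\,C_1+1 .
$$
Lemma~\ref{l:sieve}, applied to the pairs $(1,\pm1)$, gives arbitrarily large~$k$ such that $k$ and $k+2$ are free. By~\eqref{e:gap} we can fix such a~$k$ that meets the assumptions of Lemma~\ref{l:split}. We obtain a covering~$M'$ and functions $f_z$ indexed by a finite set~$Z'$. All splittings below are along $(f_z)$.

Since $N-f_z$ has displaceable support, (F2) gives a constant $\kappa\geq0$ with
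\begin{equation}\label{e:gain}
c(\varphi_{-nf_z})\,=\,c(\varphi_{n(N-f_z)})-nN\,\leq\,\kappa-nN\qquad\text{for all }n\in\N,\ z\in Z'.
\end{equation}
Fix an integer $n>\kappa+1$, and put $m=n\cdot\#Z'$.

\medskip
\emph{Step 2: Splittings in long windows.} Let $i\in\N$. Apply Lemma~\ref{l:sieve} to the pair $(1,-k-2)$ and the pairs $(j,-1)$ with $1\leq j\leq m$. Together with~\eqref{e:gap} it gives $T=T_i>k+2$ such that
$$
c_{T-k-2}=0,\qquad c_{jT-1}=0,\qquad\cS_{jT-1}\cap[-3i,3i]=\{0\}\qquad(1\leq j\leq m).
$$
By~\eqref{e:subadd} we have $c_{T-k-1}\leq c_1+C$. Using (M2), choose $\nu=\nu_i\geq\max\{i,mT\}$ so large that $\Phi^\nu_k$ splits in $[-2N,1)$ and that
\begin{gather}
\Spec(\Phi^\nu_{jT-1})\cap[-2i,2i]\subset(-1,1)\qquad(1\leq j\leq m),\label{e:biggap}\\
c(\Phi^\nu_{mT-1})>-1,\qquad c(\Phi^\nu_1)<C_1,\qquad c(\Phi^\nu_{T-k-1})+C+3/\nu<C_1-1 .\label{e:cbounds}
\end{gather}

By (M1) and~\eqref{e:cbounds} we can write $\Phi^\nu_{T-1}=\Phi^\nu_{\{1,\dots,k\}}\,\psi$ with $c(\psi)<C_1-1$. Lemma~\ref{l:move}\,(i) shows that $\Phi^\nu_{T-1}$ splits in $[a,C_1)$, where $a=-2N+C_1-1$. Note that $a+N+1=C_1-N\leq-1$. For large~$i$ we can therefore use~\eqref{e:biggap} to apply Lemma~\ref{l:move}\,(ii) with $a'=-2i$. We get a splitting in $[-2i+N+1,C_1)$. In particular,
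\begin{equation}\label{e:deep}
\Phi^{\nu_i}_{T_i-1}\ \text{ splits in }\ [C_1-i,\,C_1)\quad\text{for all large }i .
\end{equation}

\emph{Step 3: A product and twisted levels.} We use the notation of Lemma~\ref{l:W} with $X_i=M'\times B_{\nu_i}^{\,mT_i-1}$. Divide $\{1,\dots,mT_i-1\}$ into consecutive intervals
$$
I_1,\ J_1,\ I_2,\ J_2,\ \dots,\ J_{m-1},\ I_m\qquad\text{with}\qquad\#I_j=T_i-1,\quad\#J_j=1 .
$$
A \emph{block} is a union of consecutive members of this list. For a block~$K$ let $\Phi_K$ be the sequence $(\Phi_K^{\nu_i})_i$, and put $W_K=W(\Phi_K)$. A block that begins and ends with one of the intervals $I_1,\dots,I_m$ has length $jT_i-1$ for some $j\leq m$. By~\eqref{e:biggap} and Lemma~\ref{l:W}\,(iv),
\begin{equation}\label{e:reset}
\ell\leq1\ \text{ on }W_K\ \text{ for every such block }K .
\end{equation}

If the block $K'$ directly follows~$K$, then the sequence $\Psi_{K,K'}$ from (M1) is bounded, and $\ell(\one_{\Psi_{K,K'}})\leq C$. Define
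$$
x*y\,=\,x\,y\,\one_{\Psi_{K,K'}}\in W_{K\cup K'}\qquad\text{for }x\in W_K,\ y\in W_{K'} .
$$
This product is bilinear and preserves fundamental elements. It is also associative. Indeed, by Lemma~\ref{l:W}\,(iii), both $(x*y)*y'$ and $x*(y*y')$ have the form $x\,y\,y'\,\one_\alpha$ with $\alpha$ bounded, and $\alpha$ is determined by $\Phi_K\Phi_{K'}\Phi_{K''}\,\alpha=\Phi_{K\cup K'\cup K''}$.

For $z\in Z'$ the elements $\varphi_{f_z}\in\cG(X_i)$ form a bounded sequence. We abbreviate its fundamental element by~$\one_z$. For an integer $p\geq0$ define the \emph{twisted level}
$$
\ell_{z,p}(x)\,=\,\ell\bigl(\one_z^{\,p}\,x\bigr),
$$
so that $\ell_{z,0}=\ell$. By Lemma~\ref{l:W}\,(i) and~(iii),
$$
\ell\bigl(\one_z^{\,p+p'}xy\bigr)\,=\,\ell\bigl(\one_z^{\,p}\,x\,y\,\one_z^{\,p'}\bigr)\,\leq\,\ell\bigl(\one_z^{\,p}x\bigr)+\ell\bigl(y\,\one_z^{\,p'}\bigr)\,=\,\ell_{z,p}(x)+\ell_{z,p'}(y).
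$$
Consequently,
\begin{equation}\label{e:twisted}
\ell_{z,p+p'}(x*y)\,\leq\,\ell_{z,p}(x)+\ell_{z,p'}(y)+C .
\end{equation}
Writing $x=\one_z^{-n}\,\one_z^{\,n}\,x$ and using~\eqref{e:gain}, we also find
\begin{equation}\label{e:untwist}
\ell(x)\,\leq\,\ell_{z,n}(x)+\kappa-nN .
\end{equation}

By (F4), we have $\sigma_{f_z}(e)=\sigma_{f_z}(\one_{\id})\,e=\one_z^{-1}e$ for $e\in W(\varphi_{f_z}\Phi_K)$. The splittings~\eqref{e:deep} therefore provide fundamental elements $u_j\in W_{I_j}$ with decompositions
\begin{equation}\label{e:letters}
u_j=\sum_{z\in Z'}x_{j,z},\qquad\ell_{z,1}(x_{j,z})\leq C_1 .
\end{equation}
By~\eqref{e:cbounds} there are also fundamental elements $v_j\in W_{J_j}$ with $\ell(v_j)\leq C_1$.

\medskip
\emph{Step 4: The contradiction.} The element
$$
u\,=\,u_1*v_1*u_2*\dots*v_{m-1}*u_m
$$
is fundamental. By Lemma~\ref{l:W}\,(ii) and~\eqref{e:cbounds} we have $\ell(u)\geq-1$. On the other hand, \eqref{e:letters} expresses $u$ as a finite sum of words
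$$
x\,=\,x_{1,z_1}*v_1*x_{2,z_2}*\dots*v_{m-1}*x_{m,z_m}.
$$
It suffices to show that each word has level less than~$-1$.

Since $m=n\cdot\#Z'$, some $z$ occurs at least $n$ times among $z_1,\dots,z_m$. Mark $n$ of the corresponding factors $x_{j,z}$. Also mark the factors $v_j$ adjacent to them, of which there are at most~$2n$. The unmarked factors form at most $n+1$ maximal runs. Both neighbours of an unmarked factor~$v_j$ are unmarked, so every run begins and ends with a factor $x_{j,z_j}$. By~\eqref{e:reset}, the product of the factors in a run has level at most $1\leq C_1$, however long the run is.

Thus $x$ is a $*$-product of at most $4n+1\leq5n$ elements. Of these, $n$ satisfy $\ell_{z,1}\leq C_1$, and all the others satisfy $\ell_{z,0}\leq C_1$. By~\eqref{e:twisted},
$$
\ell_{z,n}(x)\,\leq\,5n\,(C_1+C)\,\leq\,10\,nC_1\,=\,n\,(N-1).
$$
Now \eqref{e:untwist} gives $\ell(x)\leq\kappa-n<-1$. Hence $\ell(u)<-1$, and this contradiction proves the theorem.
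\end{proof}

\section{The case of concrete equations and manifolds}\label{s:examples}

\subsection{Discrete and distributed delays}\label{ss:delay}
Let $\mu$ be a finite measure on $[0,\infty)$ with $\int\tau\,d\mu(\tau)<\infty$. Let
$$
G_{t,\tau}\colon\R^d\times\R^d\to\R^{d'}\qquad\text{and}\qquad\Theta_t\colon\R^{d'}\to\R
$$
be maps that are uniformly bounded in $C^2$, measurable in the parameters, and of period one in~$t$. Put
\begin{equation}\label{e:general}
\cH_k(x)\,=\,\int_0^k\Theta_t\left(\int G_{t,\tau}\bigl(x(t),x(t-\tau)\bigr)\,d\mu(\tau)\right)dt .
\end{equation}

\begin{prop}
Formula~\eqref{e:general} defines a delay Hamiltonian.
\end{prop}

\begin{proof}
The derivative of $\cH_k$ at~$x$ in the direction~$\xi$ is
$$
\int_0^k\!\!\int D\Theta_t\cdot\bigl(D_1G_{t,\tau}\,\xi(t)+D_2G_{t,\tau}\,\xi(t-\tau)\bigr)\,d\mu(\tau)\,dt .
$$
Time shifts are isometries of~$E_k$. By the $C^2$-bounds and the inequalities of Cauchy--Schwarz and Minkowski, this expression is at most $\mathrm{const}\cdot\|\xi\|$ in absolute value, and it changes by at most $\mathrm{const}\cdot\|x-x'\|\,\|\xi\|$ if $x$ is replaced by~$x'$. So the gradient is bounded and Lipschitz, which gives $(\cH1)$. Property $(\cH2)$ follows from periodicity.

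For $t\in[0,k)$ and $\tau\leq t$ we have $(x\natural y)(t-\tau)=x(t-\tau)$. Hence at time~$t$ the integrands of $\cH_{k+l}(x\natural y)$ and of $\cH_k(x)$ differ by at most $C'\mu((t,\infty))$, where $C'$ depends only on $G$ and~$\Theta$. The same estimate holds at time $k+t$, with $y$ in place of~$x$. Since $\int_0^\infty\mu((t,\infty))\,dt=\int\tau\,d\mu$, property $(\cH3)$ holds with $C=2C'\int\tau\,d\mu$.
\end{proof}

Smooth functions on products of copies of~$M$ extend to compactly supported functions on the ambient Euclidean spaces. Taking for~$\mu$ a sum of point masses, we therefore obtain on loops in~$M$ all functionals
$$
\int_0^kH_t\bigl(x(t-\tau_1),\dots,x(t-\tau_l)\bigr)\,dt
$$
with $H\in C^\infty(\R/\Z\times M^l)$ and arbitrary delays $0\leq\tau_1<\dots<\tau_l$. If $X^j_{H_t}$ denotes the Hamiltonian vector field with respect to the $j$th variable, then \eqref{e:dde} becomes
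$$
\dot x(t)\,=\,\sum_{j=1}^lX^j_{H_{t+\tau_j}}\bigl(x(t+\tau_j-\tau_1),\dots,x(t+\tau_j-\tau_l)\bigr).
$$
Equation~\eqref{e:basic} is a special case. With Lebesgue measure on $[0,1]$, formula~\eqref{e:general} also gives the integral and exponential functionals of \cite[\S4]{AFS3}. On a symplectically enlargeable manifold, Theorem~\ref{t:main} applies to all these equations.

\subsection{Defect zero and Lagrangian correspondences}
Let $h\colon E_1\to\R$ be of class~$C^1$, with gradient bounded on bounded sets. Then
$$
\cH_k(x)\,=\,\sum_{j=0}^{k-1}h\bigl(x(j+\cdot)|_{[0,1)}\bigr)
$$
is a delay Hamiltonian of defect zero. Within each unit interval the interaction can be as non-local as one likes. The equations obtained in~\cite{AFS2} from the iterated graph construction are of this kind, if one imposes them on every unit interval. The simplest of them has a geometric meaning.

\begin{cor}\label{c:corr}
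Let $(M,\omega)$ be closed and symplectically aspherical, and let $L$ be the image of the diagonal under a Hamiltonian diffeomorphism of $(M\times M,\omega\oplus-\omega)$. Then there are infinitely many periodic sequences $(p_j)_{j\in\Z}$ in~$M$ such that $(p_{j+1},p_j)\in L$ for all~$j$.
\end{cor}

\begin{proof}
Let $K_s$, $s\in[0,1]$, generate the diffeomorphism, and put
$$
h(x)\,=\,\int_0^1K_s\Bigl(x\bigl(\tfrac{1+s}2\bigr),x\bigl(\tfrac{1-s}2\bigr)\Bigr)\,ds .
$$
Equation~\eqref{e:dde} then says that for every $j\in\Z$ the path $s\mapsto\bigl(x(j+\frac{1+s}2),x(j+\frac{1-s}2)\bigr)$ is a trajectory of~$K$. This path starts on the diagonal. Its end point $(x(j+1),x(j))$ thus lies in~$L$, and it determines the path. Different solutions therefore give different sequences $p_j=x(j)$, and Theorem~\ref{t:zero} applies.
\end{proof}

If $L$ is the graph of a Hamiltonian diffeomorphism, this is the classical Conley conjecture. In general $L$ is a multi-valued map.

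\subsection{Symplectically enlargeable manifolds}\label{ss:enl}

\begin{prop}
Suppose that $\pi_1(M)$ is residually finite, and that every compact subset of the universal covering $\widetilde M$ can be displaced by a compactly supported Hamiltonian isotopy. Then $M$ is symplectically enlargeable.
\end{prop}

\begin{proof}
Let $R>0$, and let $D\subset\widetilde M$ be the closed $R$-neighbourhood of a compact set that projects onto~$M$. Displace~$D$ by an isotopy supported in the interior of a compact set~$S\supset D$. Only finitely many non-trivial deck transformations~$g$ satisfy $gS\cap S\neq\emptyset$. Choose a normal subgroup $\Gamma\subset\pi_1(M)$ of finite index that contains none of them. Then $S$ embeds into $M'=\widetilde M/\Gamma$, so the image of~$D$ is displaceable in~$M'$. Every closed ball of radius~$R$ in~$M'$ is carried into this image by a deck transformation of~$M'$.
\end{proof}

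We obtain the following classes of symplectically enlargeable manifolds.
\begin{itemize}
\item[(i)] Tori with constant symplectic forms, and closed surfaces of positive genus. Their fundamental groups are residually finite, and their universal coverings are standard symplectic vector spaces.

\item[(ii)] Closed K\"ahler manifolds of non-positive sectional curvature with residually finite fundamental group. Their universal coverings are symplectomorphic to $(\R^{2n},\omega_0)$ by McDuff's theorem~\cite{McD}. Since finitely generated linear groups are residually finite, this class contains all closed manifolds that are quotients of Hermitian symmetric spaces of non-compact type.

\item[(iii)] Nilmanifolds with invariant symplectic forms. Their fundamental groups are residually finite. On the universal covering, left translation by a non-trivial one-parameter subgroup is a Hamiltonian flow that displaces any given compact set, and this flow can be cut off.

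\item[(iv)] Products $M_1\times M_2$, where $M_1$ is symplectically enlargeable and $M_2$ is any closed connected symplectically aspherical manifold. This follows directly from the definition.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} A.~Abbondandolo and M.~Schwarz, Floer homology of cotangent bundles and the loop product, \emph{Geom. Topol.} 14 (2010), 1569--1722.

\bibitem{AFS1} P.~Albers, U.~Frauenfelder and F.~Schlenk, A compactness result for non-local unregularized gradient flow lines, arXiv:1802.07445.

\bibitem{AFS2} P.~Albers, U.~Frauenfelder and F.~Schlenk, An iterated graph construction and periodic orbits of Hamiltonian delay equations, \emph{J. Differential Equations} 266 (2019), 2466--2492.

\bibitem{AFS3} P.~Albers, U.~Frauenfelder and F.~Schlenk, Hamiltonian delay equations -- examples and a lower bound for the number of periodic solutions, \emph{Adv. Math.} 373 (2020), 107319.

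\bibitem{BSWX} S.~Bai, E.~Shelukhin, N.~Wilkins and G.~Xu, Quantum Steenrod powers and Hamiltonian maps, arXiv:2607.25960.

\bibitem{BPS} P.~Biran, L.~Polterovich and D.~Salamon, Propagation in Hamiltonian dynamics and relative symplectic homology, \emph{Duke Math. J.} 119 (2003), 65--118.

\bibitem{BHS} L.~Buhovsky, V.~Humili\`ere and S.~Seyfaddini, The action spectrum and $C^0$ symplectic topology, \emph{Math. Ann.} 380 (2021), 293--316.

\bibitem{CZ} C.~Conley and E.~Zehnder, Subharmonic solutions and Morse theory, \emph{Phys. A} 124 (1984), 649--657.

\bibitem{EP1} M.~Entov and L.~Polterovich, Quasi-states and symplectic intersections, \emph{Comment. Math. Helv.} 81 (2006), 75--99.

\bibitem{EP2} M.~Entov and L.~Polterovich, Rigid subsets of symplectic manifolds, \emph{Compos. Math.} 145 (2009), 773--826.

\bibitem{FH} J.~Franks and M.~Handel, Periodic points of Hamiltonian surface diffeomorphisms, \emph{Geom. Topol.} 7 (2003), 713--756.

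\bibitem{FGS} U.~Frauenfelder, V.~Ginzburg and F.~Schlenk, Energy capacity inequalities via an action selector, \emph{Contemp. Math.} 387 (2005), 129--152.

\bibitem{Gi} V.~Ginzburg, The Conley conjecture, \emph{Ann. of Math.} 172 (2010), 1127--1180.

\bibitem{GG} V.~Ginzburg and B.~G\"urel, Conley conjecture revisited, \emph{Int. Math. Res. Not.} (2019), 761--798.

\bibitem{GL} M.~Gromov and H.~B.~Lawson, Spin and scalar curvature in the presence of a fundamental group~I, \emph{Ann. of Math.} 111 (1980), 209--230.

\bibitem{Hi} N.~Hingston, Subharmonic solutions of Hamiltonian equations on tori, \emph{Ann. of Math.} 170 (2009), 529--560.

\bibitem{Ho} W.~Howard, Action selectors and the fixed point set of a Hamiltonian diffeomorphism, arXiv:1211.0580.

\bibitem{KS} A.~Kislev and E.~Shelukhin, Bounds on spectral norms and barcodes, \emph{Geom. Topol.} 25 (2021), 3257--3350.

\bibitem{LP} F.~Lalonde and L.~Polterovich, Symplectic diffeomorphisms as isometries of Hofer's norm, \emph{Topology} 36 (1997), 711--727.

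\bibitem{McD} D.~McDuff, The symplectic structure of K\"ahler manifolds of nonpositive curvature, \emph{J. Differential Geom.} 28 (1988), 467--475.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{PS} L.~Polterovich and E.~Shelukhin, Autonomous Hamiltonian flows, Hofer's geometry and persistence modules, \emph{Selecta Math.} 22 (2016), 227--296.

\bibitem{SZ} D.~Salamon and E.~Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index, \emph{Comm. Pure Appl. Math.} 45 (1992), 1303--1360.

\bibitem{Sch} M.~Schwarz, On the action spectrum for closed symplectically aspherical manifolds, \emph{Pacific J. Math.} 193 (2000), 419--461.

\bibitem{Se} P.~Seidel, The equivariant pair-of-pants product in fixed point Floer cohomology, \emph{Geom. Funct. Anal.} 25 (2015), 942--1007.

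\end{thebibliography}

\end{document}
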